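\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Or}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center} \Large \bf
Local Hamiltonians and finite particle creation \\[2mm]
in space-time without symmetries
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Hamiltonian diagonalization method for a scalar field with arbitrary
coupling to the curvature is extended to inhomogeneous and anisotropic
$N$-dimensional space-times. Local Hamiltonians $H_n$ with $2n$ derivatives
are given in closed form. The density of created particles is proved to be
finite for $2n\ge N$. This bound is shown to be optimal: in an anisotropic
universe every nonnegative local Hamiltonian with fewer than $N$ derivatives
leads to infinite particle creation. For Gauss-Bonnet type coupling a finite
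renormalized energy-momentum tensor is obtained without requiring
derivatives of the metric to vanish at the initial instant.
\end{abstract}

\section{Introduction}

In a nonstationary gravitational field the number of particles has a meaning
only after a vacuum has been chosen at each instant. Grib and
Mamayev~\cite{GM} proposed to take the ground state of the instantaneous
Hamiltonian. The vacuum is then determined by a local quantity, the integral
over space of a density built from the field and the metric. This method was
criticized because it depends on the choice of canonical variables and often
gives an infinite density of created particles~\cite{Fulling}.

For the nonconformal scalar field Pavlov~\cite{Pv} found a modified
Hamiltonian that is free of the divergence. Grib and Pavlov~\cite{GP} showed
that for conformally static metrics its occupation numbers decrease as the
sixth power of the momentum, so that the density is finite in four
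dimensions. This does not cover anisotropic or generic inhomogeneous
expansion, nor dimensions $N\ge7$. For a general congruence of observers
Kazinski~\cite{Kaz} found that the canonical Hamiltonian gives a divergent
number of particles in every dimension $N\ge3$.

The known remedies give up locality. Adiabatic vacua~\cite{Parker} exist on
general manifolds~\cite{JS}, where they are defined by a recursion for
pseudodifferential operators. In homogeneous models one can first make a
momentum-dependent canonical transformation, which is nonlocal in space,
and then diagonalize~\cite{Vit,Cortez,EMT}. One can also minimize the energy
averaged over time~\cite{Olb}. To our knowledge it has not been determined
whether a local instantaneous Hamiltonian can give a finite result in a
general space-time.

In this paper we show that it can, and we find how many derivatives it needs.
In Sections 2--4 we construct Hamiltonians $H_n$ with $2n$ derivatives and
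prove that the density of created particles is finite for $2n\ge N$. The
first of them, $H_1$, is the Hamiltonian of~\cite{Pv,GP}. In Section 5 we
treat the vacuum energy-momentum tensor (EMT). In Section 6 we prove that
fewer than $N$ derivatives are never enough in an anisotropic Bianchi~I
universe. In four dimensions, therefore, two derivatives are insufficient in
general and four are sufficient.

We put $\hbar=c=1$ and $d=N-1$. The signature is $(+,-,\dots,-)$, scalar
products are antilinear in the first argument, and $C$ denotes various
positive constants.

\section{Local Hamiltonians with higher derivatives}

The derivation in~\cite{Pv,GP} uses separation of variables, which is not
available in general. In this section we write the field equation in operator
form and define Hamiltonians that do not refer to modes.

Let $\varphi$ be a complex field obeying
\begin{equation}
(\nabla^i\nabla_i+V_g+m^2)\,\varphi=0 ,
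\label{eq}
\end{equation}
where $V_g$ is any smooth real function, for example $\xi R$ or the
Gauss-Bonnet type coupling $\xi R+\zeta R_{GB}^{\,2}$. Every globally
hyperbolic space-time is a product $I\times\Sigma$ with metric~\cite{BS}
\begin{equation}
ds^2=a^2(\eta,{\bf x})\left(d\eta^2-
\gamma_{\alpha\beta}(\eta,{\bf x})\,dx^\alpha dx^\beta\right).
\label{metric}
\end{equation}
Let $\hat\gamma$ be the value of $\gamma$ at some fixed instant, and put
$$
\rho=(\det\gamma/\det\hat\gamma)^{1/4},\qquad b=a^{(N-2)/2},\qquad
u=\rho\,b\,\varphi .
$$
With a prime for $\partial_\eta$, equation (\ref{eq}) becomes
\begin{equation}
u''+A(\eta)\,u=0,\qquad A=-\rho\,\Delta_\gamma\,\rho^{-1}+U,
\label{osc}
\end{equation}
$$
U=(m^2+V_g)\,a^2-\frac{\rho^{-2}(\rho^2b')'-\Delta_\gamma b}{b}
-\frac{\rho''}{\rho}\,.
$$
The operator $A$ is symmetric for the scalar product
$\la v,u\ra=\int v^*u\sqrt{\hat\gamma}\,d^dx$. Its principal symbol is
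$P=\gamma^{\alpha\beta}k_\alpha k_\beta$, and we write $\omega=\sqrt P$.

If $\Sigma$ is compact we assume only smoothness. Otherwise we assume that
$(\Sigma,\hat\gamma)$ has bounded geometry, that is, positive injectivity
radius and curvature bounded with all covariant derivatives. We also assume
that $\gamma$, $\gamma^{-1}$ and $U$ are bounded with all derivatives on
compact intervals of $\eta$. All Friedmann and Bianchi models satisfy these
conditions away from the singularity.

Let $L^2_s$ be the Sobolev spaces on $\Sigma$. The Cauchy data $f=(u,u')$ are
taken in $\D_s=L^2_s\oplus L^2_{s-1}$, with norm $\|f\|_s$. The conserved
charge form
$$
q(f_1,f_2)=i\left(\la u_1,u_2'\ra-\la u_1',u_2\ra\right)
$$
puts $\D_s$ in duality with $\D_{1-s}$. We write $\Or(p)$ for an operator of
order $p$, meaning that it lowers the Sobolev index by at most $p$, boundedly
for every $s$. The evolution $\E(\eta,\eta_0)$ of Cauchy data is $\Or(0)$ and
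strongly continuous.

For solutions $v,u$ of (\ref{osc}) and $n=0,1,2,\dots$ define the Hermitian
forms
\begin{equation}
H_n(v,u)=2\left(-\frac14\right)^{n}
\frac{\partial^{2n}}{\partial\tau^{2n}}
\la v(\eta-\tau),u(\eta+\tau)\ra\Big|_{\tau=0}.
\label{Hn}
\end{equation}
The operation in (\ref{Hn}) is Hirota's bilinear derivative~\cite{Hirota}.
For a single real signal its lowest nontrivial case is the Teager--Kaiser
energy $u'^2-uu''$, which has other higher analogues~\cite{MP}.

The higher time derivatives in (\ref{Hn}) are removed by (\ref{osc}). So $H_n$
is the integral over the surface $\eta={\rm const}$ of a local density in $u$
and $u'$ with at most $2n$ derivatives in total. The first three are
\begin{align}
H_0&=2\la u,u\ra,\qquad H_1=\la u',u'\ra+\la u,Au\ra, \nonumber\\
H_2&=\la u',Au'\ra+\la Au,Au\ra+\tfrac12\,{\rm Re}\,\la u',A'u\ra
-\tfrac14\la u,A''u\ra .
\label{H2}
\end{align}
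For $\gamma'=0$ and $a=a(\eta)$ the form $H_1$ is the modified Hamiltonian
of~\cite{GP}. If $A$ does not depend on time, then for $n\ge1$
\begin{equation}
H_n=\la u',A^{n-1}u'\ra+\la u,A^nu\ra .
\label{static}
\end{equation}
For $A>0$ this is a conserved quantity with the usual vacuum and the usual
particles. For $n>1$ the form $H_n$ is not the generator of evolution. It
takes over the other role of the Hamiltonian, which is to select the vacuum.

At small momenta $H_n$ may fail to be positive. We therefore allow lower
terms with real coefficients,
\begin{equation}
H=H_n+\sum_{j<n}c_j(\eta)\,H_j,\qquad n\ge1,
\label{H}
\end{equation}
and require
\begin{equation}
H(f,f)\ge C^{-1}\|f\|_n^2 .
\label{pos}
\end{equation}
It is shown below that such coefficients always exist.

\section{Nondiagonal terms of the Hamiltonians}

The reason for the choice (\ref{Hn}) can be seen on a wave $e^{-i\theta(\eta)}$
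with $\theta'\sim k$. The diagonal terms of $H_n$ contain the factor
$e^{-2i\theta'\tau}$, whose $2n$-th derivative grows as $k^{2n}$. In the
nondiagonal terms the linear phase cancels and leaves $e^{-i\theta''\tau^2}$,
whose $2n$-th derivative at $\tau=0$ grows only as $k^n$. In this section we
prove the corresponding operator statement.

Let $\Psi^p$ be the classical pseudodifferential operators of order $p$ in the
uniform calculus on $\Sigma$, depending smoothly on $\eta$. They are $\Or(p)$,
and $[\Psi^p,\Psi^{p'}]\subset\Psi^{p+p'-1}$. We use the following result of
G\'erard, Oulghazi and Wrochna~\cite[Theorem 1.2 and Sect.~6]{GOW}, written
for the variable $u$. There is $Z\in\Psi^1$ with principal symbol $-i\omega$
such that
\begin{equation}
Z'+Z^2+A=\Or(-\infty),\qquad
W\equiv\tfrac i2(Z-Z^*)\ge C^{-1}(1-\Delta_{\hat\gamma})^{1/2}.
\label{Ric}
\end{equation}
The formulas
\begin{equation}
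u=f_++f_-,\qquad u'=Zf_++Z^*f_-
\label{pm}
\end{equation}
identify $\D_s$ with $L^2_s\oplus L^2_s$. The projections $\Pi^0_\pm$ on the
two summands, taken at any instant, define a pure Hadamard state. The operator
$Z$ is needed only in the proofs and does not enter the definition of
particles.

By (\ref{Ric}) and its adjoint, in the variables (\ref{pm})
\begin{equation}
q(f,f)=2\la f_+,Wf_+\ra-2\la f_-,Wf_-\ra,
\label{qpm}
\end{equation}
and $f_+'=Zf_+$, $f_-'=Z^*f_-$ up to smoothing operators. Duhamel's formula
then gives
\begin{equation}
\Pi^0_\pm(\eta)\,\E(\eta,\eta_0)\,\Pi^0_\mp(\eta_0)=\Or(-\infty).
\label{had}
\end{equation}

Denote the blocks of $H_n$ in these variables by $H_n^{++}$, $H_n^{--}$ and
$H_n^{-+}=(H_n^{+-})^*$. To find $H_n^{-+}$, take $u$ of type $+$ and $v$ of
type $-$ at the instant $\eta$. Up to smoothing terms, the relations $u'=Zu$
and $v'=Z^*v$ hold there together with all their time derivatives. The
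$\tau$-derivative of $\la v(\eta-\tau),B(\tau)u(\eta+\tau)\ra$ is therefore
obtained by replacing $B$ with
$$
\mathcal LB=\partial_\tau B+B\,Z(\eta+\tau)-Z(\eta-\tau)\,B .
$$
Hence
\begin{equation}
H_n^{-+}=2(-1/4)^n\,(\mathcal L^{2n}1)\big|_{\tau=0}+\Or(-\infty).
\label{L2n}
\end{equation}
Only finitely many Taylor coefficients in $\tau$ enter (\ref{L2n}), so we may
expand:
\begin{equation}
\mathcal LB=\partial_\tau B+\tau(BZ'+Z'B)+[B,Z]+
\sum_{j\ge2}\frac{\tau^j}{j!}\left(BZ^{(j)}-(-1)^jZ^{(j)}B\right).
\label{Lexp}
\end{equation}
Give the monomial $\tau^lB$ with $B\in\Psi^p$ the weight $p-l/2$. The first two
terms of (\ref{Lexp}) raise the weight by at most $1/2$, and the others do not
raise it. So $\mathcal L^{2n}1$ has weight at most $n$, and its value at
$\tau=0$ belongs to $\Psi^n$. The principal symbol comes from the first two
terms alone and equals
$$
(\partial_\tau-2i\omega'\tau)^{2n}\,1\,\big|_{\tau=0}
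=\partial_\tau^{2n}e^{-i\omega'\tau^2}\big|_{\tau=0}
=\frac{(2n)!}{n!}\,(-i\omega')^n .
$$
For the block $H_n^{++}$ the operator $Z(\eta-\tau)$ in $\mathcal L$ is
replaced by its adjoint. Each step then multiplies the principal symbol by
$-2i\omega$, and for $H_n^{--}$ by $2i\omega$. Therefore
\begin{equation}
\begin{aligned}
&H_n^{++},\,H_n^{--}\in\Psi^{2n}, &&\text{with principal symbol }
2\omega^{2n},\\
&H_n^{-+}\in\Psi^{n}, &&\text{with principal symbol }
2^{1-n}(2n-1)!!\,(i\omega')^n .
\end{aligned}
\label{blocks}
\end{equation}
As a check, substitution of $A=-Z^2-Z'$ in (\ref{H2}) gives, up to smoothing
terms,
$$
H_1^{-+}=-Z',\qquad
H_2^{-+}=\tfrac32Z'^2+\tfrac34[Z,[Z,Z']]+\tfrac14Z''' .
$$

The cancellation is stronger for a conformally static metric, $\gamma'\equiv0$,
even when $a$ and $V_g$ depend on ${\bf x}$. In this case (\ref{Ric}) gives
$$
Z''+ZZ'+Z'Z=-U'+\Or(-\infty).
$$
If $Z'\in\Psi^p$ with $p\ge0$, the terms of order $p+1$ show that its symbol of
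order $p$ vanishes. Thus $Z'\in\Psi^{-1}$. It follows that
$\mathcal L1\in\Psi^{-1}$ and that $\mathcal L$ preserves $\Psi^{-1}$, so
$H_n^{-+}\in\Psi^{-1}$ for all $n\ge1$.

For the Hamiltonian (\ref{H}) we have obtained
\begin{equation}
H^{-+}\in\Psi^{2n-\nu},\qquad
\nu=\begin{cases}
n&\text{for any metric},\\
2n&\text{if }\gamma'\equiv0,\\
2n+1&\text{if }\gamma'\equiv0\text{ and }c_0=0 .
\end{cases}
\label{nu}
\end{equation}

It remains to satisfy (\ref{pos}). By ellipticity, $H_1+\kappa H_0$ is bounded
below by $C^{-1}\|f\|_1^2$ for large $\kappa$. If $A\ge C^{-1}$, which is the
analogue of the condition $\Omega^2>0$ of~\cite{GP}, one can take $\kappa=0$.
This settles $n=1$. For $n\ge2$, (\ref{blocks}) gives
$H_n^{\pm\pm}=2W^{2n}+\Or(2n-1)$ and hence
$$
H_n(f,f)\ge C^{-1}\|f\|_n^2-C\|f\|_{n-1/2}^2 .
$$
Since $\|f\|^2_{n-1/2}\le\varepsilon\|f\|_n^2+C_\varepsilon\|f\|_1^2$, the form
$H_n+\mu(H_1+\kappa H_0)$ satisfies (\ref{pos}) for large $\mu$. The constants
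$\mu$ and $\kappa$ can be chosen once for any compact interval of time.

\section{Creation of scalar particles in general space-time}

When the variables separate, the Hamiltonian is diagonalized by a Bogoliubov
transformation in each mode~\cite{GM,GP}. In this section we diagonalize
(\ref{H}) by the spectral theorem and estimate the Bogoliubov coefficients as
operators.

Define $X$ by $H(f_1,f_2)=q(f_1,Xf_2)$, and put $p=2n-1$. By (\ref{qpm}) and
(\ref{blocks}), $X$ is elliptic of order $p$. By (\ref{pos}) it maps $\D_n$
isomorphically onto $\D_{1-n}$. Elliptic regularity then makes it an
isomorphism $\D_{s+p}\to\D_s$ for every $s$.

Consider $\D_n$ with the scalar product $H$. Since
$H(f_1,X^{-1}f_2)=q(f_1,f_2)$ is Hermitian, $X$ is self-adjoint in this space.
Moreover,
\begin{equation}
C^{-1}\|f\|_{n+pt}\le\big\||X|^tf\big\|_H\le C\|f\|_{n+pt}
\label{scale}
\end{equation}
for integer $t$, and by interpolation for all real $t$. In particular, bounded
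functions of $X$ are $\Or(0)$. Put
$$
\Gamma={\rm sgn}\,X,\qquad \Pi_\pm=\tfrac12(1\pm\Gamma),\qquad
\mathfrak h_\pm=\Pi_\pm\D_{1/2}.
$$
The ranges of $\Pi_+$ and $\Pi_-$ are orthogonal both for $q$ and for $H$. The
form $q(f,\Gamma f)=\||X|^{-1/2}f\|_H^2$ is equivalent to $\|f\|_{1/2}^2$, so
$\mathfrak h_\pm$ are Hilbert spaces with the scalar products $\pm q$. Expand
the field in orthonormal bases $e^\pm_l$ of these spaces, with annihilation
operators of particles as coefficients of $e_l^+$ and creation operators of
antiparticles as coefficients of $e_l^-$. Then $H$ contains no terms that
create or annihilate pairs. This is the required diagonalization, and it
defines the vacuum $|0_\eta\ra$.

Let $X_0$ be obtained in the same way after the blocks $H^{-+}$ and $H^{+-}$
are dropped. The remaining form also satisfies (\ref{pos}), so the preceding
statements apply to $X_0$. By (\ref{qpm}) and (\ref{nu}),
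$$
\Gamma_0\equiv{\rm sgn}\,X_0=\Pi_+^0-\Pi_-^0,\qquad X-X_0=\Or(p-\nu).
$$
The equality $\int|x|(x^2+y^2)^{-1}dy=\pi$, the spectral theorem and
(\ref{scale}) give, for $X$ and for $X_0$,
\begin{equation}
\int_{-\infty}^\infty\|(X-iy)^{-1}f\|_{s+p/2}^2\,dy\le C\|f\|_s^2 .
\label{square}
\end{equation}
We now use ${\rm sgn}\,x=\pi^{-1}\lim_{L\to\infty}\int_{-L}^L(x-iy)^{-1}dy$,
the resolvent identity and the symmetry of $X$ with respect to $q$. For
$f_1,f_2$ lying in all $\D_s$ they give
$$
q\big(f_1,(\Gamma-\Gamma_0)f_2\big)=-\frac1\pi\int_{-\infty}^\infty
q\big((X+iy)^{-1}f_1,\,(X-X_0)(X_0-iy)^{-1}f_2\big)\,dy .
$$
The integrand is bounded by
$$
C\,\|(X+iy)^{-1}f_1\|_{1-s-\nu+p/2}\;\|(X_0-iy)^{-1}f_2\|_{s+p/2}.
$$
By the Cauchy--Schwarz inequality and (\ref{square}), the integral is at most
$C\|f_1\|_{1-s-\nu}\|f_2\|_s$. By duality,
\begin{equation}
\Pi_\pm-\Pi_\pm^0=\Or(-\nu).
\label{proj}
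\end{equation}
Together with (\ref{had}), this gives for the Bogoliubov operator between any
two instants
\begin{equation}
\beta\equiv\Pi_+(\eta)\,\E(\eta,\eta_0)\,\Pi_-(\eta_0)=\Or(-\nu).
\label{beta}
\end{equation}
The state $|0_{\eta_0}\ra$ contains $\sum_l q(\beta e_l^-,\beta e_l^-)$
particles at the instant $\eta$, where $e_l^-$ is a basis of
$\mathfrak h_-(\eta_0)$.

To distribute this number over space we use wave functions of Newton--Wigner
type~\cite{NW}. Put $rf=u$ and $r^\dagger w=(0,-iw)$, so that
$q(r^\dagger w,f)=\la w,rf\ra$. Let $G=r\,\Pi_+r^\dagger$. Since
$q(r^\dagger w,r^\dagger w)=0$,
$$
\la w,Gw\ra=\tfrac12\,q(r^\dagger w,\Gamma r^\dagger w)
\ge C^{-1}\|w\|^2_{L^2_{-1/2}},
$$
and by (\ref{proj}) $G=(2W)^{-1}+\Or(-1-\nu)$. So $G$ is positive and is an
isomorphism $L^2_s\to L^2_{s+1}$ for all $s$. By interpolation,
$G^{-1/2}=\Or(1/2)$.

The map $G^{-1/2}r:\mathfrak h_+\to L^2$ is injective, because $u=0$ implies
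$q(f,f)=0$. It has the isometric right inverse $\Pi_+r^\dagger G^{-1/2}$, and
so it is unitary. It assigns to each one-particle state its wave function.
The density of created particles, with respect to the volume of $\hat\gamma$,
is therefore
\begin{equation}
\mathcal N(\eta,{\bf x})=\sum_l|(Ye_l^-)({\bf x})|^2
=\|Y^*\delta_{\bf x}\|^2,\qquad Y=G^{-1/2}r\beta .
\label{dens}
\end{equation}
In a homogeneous isotropic space this is the usual integral of $|\beta_J|^2$
over the modes $J$.

By (\ref{beta}), $Y$ maps $\mathfrak h_-(\eta_0)$ boundedly into $L^2_\nu$.
For $\nu>d/2$ the Sobolev embedding theorem shows that $\delta_{\bf x}$ is a
bounded continuous function of ${\bf x}$ with values in $L^2_{-\nu}$. Then
(\ref{dens}) is bounded and continuous in ${\bf x}$. The same argument applies
to antiparticles, and also with the Hadamard state $\Pi^0(\eta_0)$ as the
initial state. The condition $\nu>d/2$ means $2\nu\ge N$, and we come to the
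main result.

\medskip
{\it For every metric (\ref{metric}) and coupling $V_g$ admitted in Section 2,
diagonalization of the Hamiltonian (\ref{H}), (\ref{pos}) with $2n\ge N$ gives
a finite density of particles created between any two instants. For compact
$\Sigma$ their total number is finite. For a conformally static metric and
$c_0=0$ it is sufficient that $4n+2\ge N$.}
\medskip

The case $n=1$, $N=4$ of the last statement is the result of~\cite{GP}. By
(\ref{proj}), the vacua given by different admissible $n$ and $c_j$ also
differ from one another by a finite density of particles.

For illustration take a Bianchi~I metric, where $A$ is multiplication by
$\Omega^2=P+U$ in each mode $k$. Diagonalizing the $2\times2$ matrix
(\ref{blocks}), one finds the occupation numbers in the Hadamard state,
\begin{equation}
S_k=\left[\frac{(2n-1)!!}{2^{n+1}}\right]^2
\left(\frac{\omega'}{\omega^2}\right)^{2n}+O(|k|^{-2n-1}).
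\label{spec}
\end{equation}
For $N=4$ we take $n=2$. The contribution of one mode to (\ref{H2}) is
$$
\Omega^2\left(\Big|u'+\frac{\Omega'}{2\Omega}u\Big|^2+w^2|u|^2\right),
\qquad
w^2=\Omega^2-\frac{\Omega''}{2\Omega}-\frac{3\,\Omega'^2}{4\,\Omega^2}\,.
$$
If $\Omega^2$ and $w^2$ are bounded below by a positive constant, no lower terms
are needed. The vacuum at $\eta_0$ is then fixed by
$u'=-(iw+\Omega'/2\Omega)\,u$ and $|u|^2=1/(2w)$, and the occupation number at a
later instant is
$$
S_k=\frac1{2w}\left(\Big|u'+\frac{\Omega'}{2\Omega}u\Big|^2+w^2|u|^2\right)
-\frac12=O(|k|^{-4}).
$$

\section{Vacuum energy-momentum tensor for Gauss-Bonnet type coupling}

A finite density of particles does not imply a finite renormalized EMT.
In~\cite{PvGB,GP} the EMT for $V_g=\xi R+\zeta R_{GB}^{\,2}$ was renormalized in
homogeneous isotropic space by the method of Zeldovich and
Starobinsky~\cite{ZS}. In~\cite{GP} the terms depending on the initial instant
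were excluded by conditions on the metric at $\eta_0$. These hold, for example,
if the first $2[N/2]$ derivatives of the scale factor vanish there. In this
section we show that the vacua of (\ref{H}) need no such conditions.

The two-point function $\la u(\eta,{\bf x})\,u^*(\eta_1,{\bf x}_1)\ra$ in the
state $|0_{\eta_0}\ra$ is the kernel of
$r\,\E(\eta,\eta_0)\,\Pi_+(\eta_0)\,\E(\eta_0,\eta_1)\,r^\dagger$. By
(\ref{proj}) it differs from that of the Hadamard state by the kernel of
\begin{equation}
r\,\E(\eta,\eta_0)\,(\Pi_+-\Pi_+^0)(\eta_0)\,\E(\eta_0,\eta_1)\,r^\dagger
=\Or(-1-\nu).
\label{diff}
\end{equation}
The opposite ordering of the fields gives the same difference, since the
commutator does not depend on the state.

Each derivative of the kernel in any of its arguments raises the order in
(\ref{diff}) by at most one. For time derivatives this follows from
(\ref{osc}). A strongly continuous family $K(\eta,\eta_1)$ of order less than
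$-d$ has the jointly continuous kernel
$\la\delta_{\bf x},K\delta_{{\bf x}_1}\ra$. The kernel of (\ref{diff}) is
therefore $\ell$ times continuously differentiable if $\nu>N+\ell-2$.

For Gauss-Bonnet type coupling the metrical EMT contains at most two
derivatives of the fields in each term~\cite{GP}, so we need $\ell=2$. In a
Hadamard state the two-point function becomes smooth after subtraction of the
state-independent Hadamard parametrix, and the renormalized EMT is finite; see,
e.g.,~\cite{Mor}. Passing to $|0_{\eta_0}\ra$ adds to it a continuous tensor as
soon as $\nu>N$. This proves the following.

\medskip
{\it For Gauss-Bonnet type coupling, the renormalized EMT in the vacuum of the
Hamiltonian (\ref{H}), (\ref{pos}) is finite and continuous on the whole
space-time if $n\ge N+1$. For a conformally static metric and $c_0=0$ it is
sufficient that $2n\ge N$. The time derivatives of the metric at $\eta_0$ are
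not required to vanish.}
\medskip

In particular, in a four-dimensional Friedmann model with
$A(\eta_0)\ge C^{-1}$ it is enough to replace $H_1$ by $H_2+\mu H_1$.

\section{The least number of derivatives in an anisotropic universe}

The divergences found in~\cite{Fulling,Kaz} concern Hamiltonians with two
derivatives. The example of~\cite{Pv} shows that such a divergence can
sometimes be removed by rescaling the field and adding a total derivative to
the Lagrangian. In this section we prove that in an anisotropic universe no
local modification with fewer than $N$ derivatives can remove it.

Let $N\ge3$ and $\Sigma=\mathbb R^d/2\pi\mathbb Z^d$, and let $\gamma$, $a$ and
$U$ depend only on $\eta$. We consider an interval of time on which the shear
is nonzero, that is, $P'$ is not proportional to $P$. Here $Z$ can be taken to
be multiplication by a function $z(\eta,k)=-i\omega+\dots$ that has an
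asymptotic expansion in homogeneous functions of $k$.

Take any local Hermitian form with at most $M$ derivatives. By (\ref{osc}) and
integration by parts it reduces to
\begin{equation}
Q=\la u',\mathcal Au'\ra+2\,{\rm Re}\,\la u',\mathcal Bu\ra+\la u,\mathcal Cu\ra ,
\label{Q}
\end{equation}
where $\mathcal A$, $\mathcal B$, $\mathcal C$ are differential operators of
orders at most $M-2$, $M-1$, $M$. Their coefficients may be any smooth
functions of $\eta$ and ${\bf x}$. We assume that $Q$ is nonnegative and
nonzero at each instant, and that $M$ is its exact order.

Let $\mathsf a(k),\mathsf b(k),\mathsf c(k)$ be the real parts of the symbols of
$\mathcal A,\mathcal B,\mathcal C$, averaged over ${\bf x}$. They are
polynomials in $k$. The nondiagonal element of $Q$ between the plane waves of
types $-$ and $+$ with momentum $k$ is
\begin{equation}
F=\mathsf a\,z^2+2\,\mathsf b\,z+\mathsf c .
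\label{F}
\end{equation}
We call the homogeneous components
$(\mathsf a_{M-2},\mathsf b_{M-1},\mathsf c_M)$ the leading part of the triple.

Since $Q\ge0$, the principal symbols in (\ref{Q}) form a nonnegative $2\times2$
matrix, which is not identically zero. Its diagonal entries are nonnegative
and are not both identically zero. Hence $M$ is even, and $\mathsf a_{M-2}$ and
$\mathsf c_M$ do not both vanish.

We first prove an algebraic property of (\ref{F}) at a fixed instant. For any
$M$, any real triple of degrees at most $M-2$, $M-1$, $M$, and any $l\ge1$,
\begin{equation}
F=O(|k|^{M-l})\quad\Longrightarrow\quad
(\mathsf a_{M-2},\mathsf b_{M-1},\mathsf c_M)=h\,(P^{l-1},0,P^l),
\label{div}
\end{equation}
where $h$ is a homogeneous polynomial of degree $M-2l$. A polynomial of
negative degree is zero.

For $l=1$ this follows by taking the real and imaginary parts of
$-P\mathsf a_{M-2}-2i\omega\mathsf b_{M-1}+\mathsf c_M=0$. Suppose that
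(\ref{div}) holds for $1,\dots,l$, and let the triple $\mathsf t$ have
$F=O(|k|^{M-l-1})$. We compare it with the triples $\mathsf t_j$ of the forms
$H_j$. Terms in which $A$ is differentiated have lower order, so by
(\ref{static}) the leading part of $\mathsf t_j$ is $(P^{j-1},0,P^j)$. By
(\ref{blocks}),
$$
F[\mathsf t_j]=\kappa_j(P'/\omega)^j+O(|k|^{j-1}),\qquad\kappa_j\ne0 .
$$
By the induction hypothesis there is $h_0$ of degree $M-2l$ such that
$\mathsf t-h_0\mathsf t_l$ has order at most $M-1$. For this difference
$F=O(|k|^{M-l})$, so (\ref{div}) applies to it with $M-1$ and $l-1$ in place of
$M$ and $l$. Continuing in this way we obtain
$$
\mathsf t=\sum_{j=0}^{l-1}h_j\,\mathsf t_{l-j}+\tilde{\mathsf t},
\qquad \deg h_j=M-2l+j,
$$
where $\tilde{\mathsf t}$ has order at most $M-l$. The term of degree $M-l$ in
$F[\tilde{\mathsf t}]$ is a polynomial $R(k,\omega)$. The term of this degree
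in $F[\mathsf t]$ vanishes, so
$$
\sum_{j=0}^{l-1}\kappa_{l-j}\,h_j\,(P'/\omega)^{l-j}+R(k,\omega)=0 .
$$
Multiplying by $\omega^l$ and using $\omega^2=P$, we get
$$
\kappa_l\,h_0\,P'^{\,l}+P\,R_1(k)+\omega\,R_2(k)=0
$$
with polynomials $R_1$, $R_2$. For $d\ge2$ the function $\omega$ is not
rational, so $R_2=0$ and $P$ divides $h_0P'^{\,l}$. The positive definite form
$P$ is irreducible over the reals, and it does not divide $P'$ because the
shear is nonzero. Hence $P$ divides $h_0$. This is (\ref{div}) for $l+1$, and
the induction is complete.

Now let $M<N$, that is, $M\le d$, and take $l=[d/2]+1$. Then $M-2l<0$, while
the leading part of $Q$ is nonzero. By (\ref{div}), the expansion of $F$ has a
nonzero term of degree at least $M-[d/2]$. Its leading term does not vanish on
some open cone, and therefore
\begin{equation}
\sum_k(1+|k|)^{-2M}|F(\eta,k)|^2=\infty
\label{inf}
\end{equation}
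at every instant.

We next connect (\ref{inf}) with the number of particles. As in Section 4, a
Fock quantization is given by a $q$-symmetric projection $\Pi$ on $\D_{1/2}$
for which $q(f,(2\Pi-1)f)$ is equivalent to $\|f\|^2_{1/2}$. It diagonalizes
$Q$ if $Q(f_1,\Pi f_2)=Q(\Pi f_1,f_2)$ for all trigonometric polynomials
$f_1,f_2$. We do not assume that $\Pi$ is homogeneous.

Let the field be in a homogeneous Fock vacuum, with projection $\tilde\Pi$ and
normalized plane waves $e_k^\pm$ at the instant $\eta$. If this state contains
finitely many particles and antiparticles, then the operator
$$
K=\Pi-\tilde\Pi=\Pi(1-\tilde\Pi)-(1-\Pi)\tilde\Pi
$$
is Hilbert--Schmidt. Since $\Pi$ diagonalizes $Q$,
$$
Q(e_k^-,e_k^+)=Q(Ke_k^-,e_k^+)-Q(e_k^-,Ke_k^+).
$$
Also $|Q(e_k^\pm,f)|\le C(1+|k|)^{M-1}\|f\|_{1/2}$. Consequently
\begin{equation}
\sum_k(1+|k|)^{2-2M}\,|Q(e_k^-,e_k^+)|^2<\infty .
\label{fin}
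\end{equation}

For $\tilde\Pi=\Pi_+^0$ we have $Q(e_k^-,e_k^+)=F/(2W)$, and (\ref{fin})
contradicts (\ref{inf}). The projection of any other pure quasifree Hadamard
state differs from $\Pi^0_+$ by a smooth kernel, which is Hilbert--Schmidt on
the torus. So the number of particles is infinite in all these states.

It remains to exclude a cancellation against a non-Hadamard initial vacuum,
such as the vacuum of $Q(\eta_0)$ itself. The exact order of $Q$ is locally
constant on an open dense set of instants, so we may take it to be constant.
The modes $e_k^+$ of any homogeneous vacuum are combinations of the two
Hadamard modes, with constant coefficients $\alpha_k,\beta_k$ such that
$|\alpha_k|^2-|\beta_k|^2=1$. Up to $O(|k|^{-\infty})$ the Hadamard modes are
$(2W)^{-1/2}e^{\mp i\theta}$, where $\theta'=W$. With
$\epsilon_k=\beta_k/\alpha_k$ we find
$$
\Lambda_k\equiv\frac{2W}{\alpha_k^2}\,Q(e_k^-,e_k^+)
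=Fe^{-2i\theta}+\epsilon_kD+\epsilon_k^2F^*e^{2i\theta}+O(|k|^{-\infty}),
$$
where $D$ is the sum of the two diagonal elements of $Q$.

All time derivatives of $F$ and $D$ are $O(|k|^M)$, those of $W$ are $O(|k|)$,
and $W\ge|k|/C$. Let $\chi(\eta)\ge0$ be smooth with compact support. Repeated
integration by parts gives
$$
\int\chi\,\Lambda_kF^*e^{2i\theta}d\eta=\int\chi\,|F|^2d\eta+O(|k|^{-\infty}),
$$
and so
\begin{equation}
\int\chi\,|F|^2d\eta\le\int\chi\,|\Lambda_k|^2d\eta+O(|k|^{-\infty}).
\label{avg}
\end{equation}
The function $\Phi(\eta)=\sum_k(1+|k|)^{-2M}|\Lambda_k|^2$ is lower
semicontinuous. By (\ref{fin}) it is finite whenever the number of particles
is finite. If $\Phi$ were bounded on some interval, then (\ref{avg}), with
$\chi$ supported there, would contradict (\ref{inf}). The closed sets
$\{\Phi\le C\}$ are therefore nowhere dense, and we obtain the following
result.

\medskip
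{\it In a Bianchi I universe with toroidal sections, $N\ge3$ and nonzero shear,
consider any Fock quantization that diagonalizes a nonzero nonnegative local
Hamiltonian with fewer than $N$ derivatives. In every pure quasifree Hadamard
state the number of quanta is infinite at every instant. For any homogeneous
initial Fock vacuum it is infinite at all instants outside a countable union
of nowhere dense sets.}
\medskip

Since $M$ is even, this result and that of Section 4 show that the least number
of derivatives in a local Hamiltonian that works in all $N$-dimensional
space-times is exactly $2\lceil N/2\rceil$. It is attained by (\ref{H}).

In conclusion we note the limits of these statements. Special backgrounds, such
as the conformally static ones, allow fewer derivatives, and we do not claim
that the bounds given for them or the bounds of Section 5 are optimal. As with
any instantaneous definition, the finite value of the density depends on the
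foliation, the time parameter and the coefficients $c_j$. Its finiteness holds
for every choice admitted above.

\end{document}
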